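\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\uIsom}{\underline{\operatorname{Isom}}}
\newcommand{\uAut}{\underline{\operatorname{Aut}}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Gm}{\mathbb G_m}

\title{Moving divisors and local triviality of torsors over a relative curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

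\begin{document}

\begin{abstract}
Let $C$ be a smooth projective curve with geometrically connected fibers over a Henselian local ring, and let $G$ be a reductive $C$-group. We give a short proof that a $G$-torsor over $C$ is Zariski-locally trivial as soon as its special fiber is. Gille--Parimala--Suresh and Bruneaux--Scavia proved this under assumptions on $G$ and on the residue field, none of which is needed here. The local-global principle for $G$-torsors over the function field of $C$, when the base is a Henselian discrete valuation ring, follows for every $G$. The proof patches trivial torsors along a divisor which is allowed to move, and uses only the big cell, the Cartan decomposition and Hensel's lemma.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C\to S$ be a family of smooth projective curves, and let $G$ be a reductive group scheme over $C$. Every $G$-torsor over $C$ is trivialized by an \'etale cover of $C$. One would like to know when a Zariski cover is enough, at least after localizing on $S$.

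\subsection{Local triviality after base change}
For $G=\mathrm{SL}_n$, Beauville--Laszlo \cite{BL} showed that, locally on $S$, torsors are trivial away from any given section of $C\to S$. Drinfeld--Simpson \cite{DS} obtained the same conclusion for split semisimple groups, and they proved that torsors under split reductive groups become Zariski-locally trivial over an \'etale cover of $S$. Heinloth \cite{Heinloth} treated nonconstant semisimple groups, and allowed parahoric degenerations.

\subsection{The case of a Henselian base}
For arithmetic applications one must avoid enlarging residue fields. One therefore takes $S=\Spec R$, with $R$ Henselian local of residue field $\kappa$, and asks whether Zariski-local triviality passes from $C_\kappa$ to $C$.

Write $\mu(G)$ for the kernel of the isogeny $G^{\mathrm{sc}}\times_C\operatorname{rad}(G)\to G$. Gille--Parimala--Suresh \cite[Theorem 7.2]{GPS} gave a positive answer when $\mu(G)$ is \'etale and $\operatorname{rad}(G)$ is quasi-split by a finite \'etale cover of degree invertible in $\kappa$. Bruneaux--Scavia \cite[Theorem 1.1]{BS} weakened the second condition to the isotriviality of $\operatorname{rad}(G)$. Still assuming isotriviality, they removed the condition on $\mu(G)$ when $\kappa$ is large, and in general up to finite \'etale extensions of $R$ of coprime degrees \cite[Theorems 1.2 and 1.3]{BS}. Their method is to smooth combs in a compactification of the torsor, provided by a theorem of Nath \cite{Nath}. To reach \cite[Theorem 1.1]{BS}, they combine this with a norm argument for tori, proper base change, and the semisimple case from \cite{GPS}.

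\subsection{Main results}
We give a direct proof, which applies to every reductive group and every residue field.

\begin{thm}\label{thm:main}
Let $R$ be a Henselian local ring with residue field $\kappa$, let $C$ be a smooth projective $R$-curve with geometrically connected fibers, and let $G$ be any reductive $C$-group. Let $E_1$ and $E_2$ be $G$-torsors over $C$ whose restrictions to $C_\kappa$ are Zariski-locally isomorphic. Then $E_1$ and $E_2$ are Zariski-locally isomorphic.
\end{thm}

This contains \cite[Theorems 1.1, 1.2 and 1.3]{BS}. We deduce it from a more precise statement: local trivializations of the special fiber can be lifted.

\begin{thm}\label{thm:lifting}
Let $R$, $\kappa$, $C$ and $G$ be as in Theorem~\ref{thm:main}, and let $E$ be a $G$-torsor over $C$ such that $E_\kappa$ is Zariski-locally trivial. Let $V\subset C_\kappa$ be open, let $e\in E(V)$, and let $Z\subset V$ be a nonempty finite set of closed points. Then there exist an open subscheme $U\subset C$ with $Z\subset U_\kappa\subset V$ and a section $s\in E(U)$ which agrees with $e$ on $U_\kappa$.
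\end{thm}

The next consequence was known under the assumptions of \cite[Corollary 7.8]{GPS} or \cite[Corollary 1.4]{BS}; the $p$-adic case goes back to Colliot-Th\'el\`ene--Parimala--Suresh \cite{CTPS}.

\begin{cor}\label{cor:local-global}
In the setting of Theorem~\ref{thm:main}, suppose that $R$ is a Henselian discrete valuation ring, and let $F$ be the function field of $C$. A $G_F$-torsor which is trivial over the completion of $F$ at every codimension-one point of $C$ is trivial.
\end{cor}

Our argument is specific to torsors. It does not recover the results of \cite{BS} on sections of separably rationally connected fibrations.

\subsection{Moving divisors and the proofs of the main results}
Suppose first that $E_\kappa$ is trivial. We choose a closed point $x\in C_\kappa$ such that $G$ splits on a Nisnevich neighborhood of $x$. On that neighborhood the big cell provides coordinates on $G$ centered at the identity. We patch two trivial torsors by the element of $G$ with coordinates $t_1v_1+\dots+t_nv_n$, where the $t_i$ are parameters and the $v_i$ are vectors of functions whose principal parts at $x$ span $H^1(C_\kappa,\operatorname{Lie}G_\kappa)$. This family accounts for all infinitesimal deformations of the trivial torsor, so by Hensel's lemma it contains $E$. Each of its members is trivial outside a divisor which meets $C_\kappa$ only at $x$.

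The plan of building a versal family by patching comes from Heinloth \cite{Heinloth} and Gille--Parimala--Suresh \cite{GPS}. The use of well-chosen closed points to deal with anisotropic groups, and the reduction to a trivial special fiber, are also found in \cite[\S\S6--7]{GPS}. As in \cite{BS}, Hensel's lemma is applied to a scheme of sections. The new point is that \emph{the divisor depends on the parameters}. The patching data of \cite{GPS} are built from unipotent subgroups, which only produce tangent directions coming from $G^{\mathrm{sc}}$; this is why $\mu(G)$ and $\operatorname{rad}(G)$ intervene there. If the divisor may move, we can also use elements such as $1+t/z$ in a split torus, where $z$ is a local coordinate, by adding $\{z=-t\}$ to the divisor. All tangent directions are then available. For $G=\Gm$ this is the familiar smoothness of the Abel--Jacobi map in large degree.

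Section~\ref{sec:patching} contains two elementary lemmas, and the argument above is carried out in Section~\ref{sec:trivial}. In Section~\ref{sec:lift} we lift a Zariski-locally trivial torsor from $C_\kappa$ to $C$, together with a rational section, by lifting the three factors in the Cartan decomposition of each transition function. Lifting patching data from a closed fiber is a standard device in work on the Grothendieck--Serre conjecture; see for instance \cite{FP}. The theorems follow in Section~\ref{sec:proofs} by twisting. No result of \cite{BS} or \cite{GPS} is used.

\subsection{Notation}
Throughout, $R$, $\kappa$, $C$ and $G$ are as in Theorem~\ref{thm:main}. Reductive groups have connected fibers, and torsors are right torsors. The maximal ideal of a local ring $B$ is $\fm_B$, and $Y_f$ is the open subscheme of $Y$ on which a function $f$ is invertible. Since $C$ is proper over $R$, every nonempty closed subset of $C$ contains a closed point of $C_\kappa$.

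By \emph{Hensel's lemma} we mean the following fact: if $A$ is a Henselian local ring, $J\subset\fm_A$ is an ideal and $X$ is a smooth $A$-scheme, then $X(A)\to X(A/J)$ is surjective. (Lifting \'etale coordinates reduces it to the case where $X$ is \'etale, and then $X(A)=X(A/J)=X(A/\fm_A)$.)

\section{Patching around a closed point}\label{sec:patching}

\subsection{Patching trivial torsors}\label{subsec:patching}
We recall Nisnevich patching. Let $X$ be a $C$-scheme, let $D\subset X$ be a closed subscheme, and let $Y\to X$ be an \'etale morphism such that $Y\times_XD\to D$ is an isomorphism. Let $Y^\circ\subset Y$ be the preimage of $X\setminus D$. Then $\{X\setminus D,\,Y\}$ is an \'etale cover of $X$, and $Y\times_XY$ is the union of two open subschemes, the diagonal and $Y^\circ\times_XY^\circ$. A descent datum for this cover is therefore just an identification over $Y^\circ$.

In particular, every $g\in G(Y^\circ)$ defines a $G$-torsor $P(g)$ over $X$, with sections $a_0$ over $X\setminus D$ and $b_0$ over $Y$ such that $a_0=b_0g$ on $Y^\circ$. For every $G$-torsor $E$ over $X$, evaluation at $(a_0,b_0)$ is a bijection
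\begin{equation}\label{eq:patching}
\Isom_G(P(g),E)\xrightarrow{\ \sim\ }\{(a,b)\in E(X\setminus D)\times E(Y)\mid a=bg\text{ on }Y^\circ\}.
\end{equation}
The construction commutes with arbitrary base change on $X$.

\begin{defin}
A \emph{Nisnevich neighborhood} of a closed point $x\in C_\kappa$ is an affine scheme $Y$, \'etale over $C$, together with a point $y\in Y$ above $x$ such that $\kappa(y)=\kappa(x)$. To \emph{shrink} $Y$ is to replace it by an affine open subscheme containing $y$.
\end{defin}

\begin{lemma}\label{lem:divisor}
Let $(Y,y)$ be a Nisnevich neighborhood of a closed point $x\in C_\kappa$, and let $f\in\cO(Y)$ be a function whose restriction to $Y_\kappa$ has an isolated zero at $y$. After shrinking $Y$, there exists a closed subscheme $D\subset C$, meeting $C_\kappa$ exactly at $x$, such that $Y\times_CD$ is the zero scheme of $f$ and $Y\times_CD\to D$ is an isomorphism.
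\end{lemma}

Thus \S\ref{subsec:patching} applies, with $Y^\circ=Y_f$.

\begin{proof}
The zero scheme of $f$ is quasi-finite over $R$ at $y$. As $R$ is Henselian, it has an open and closed subscheme $D$ which is finite over $R$ and local, with closed point $y$ \cite[Tag 04GJ]{Stacks}. Every open subset of $Y$ containing $y$ contains $D$, so after shrinking $Y$ the zero scheme of $f$ is $D$.

The morphism $D\to C$ is finite and unramified. Its fiber over $x$ is $\Spec\kappa(y)=\Spec\kappa(x)$, and its fibers over the other closed points are empty. By Nakayama's lemma it is a closed immersion. The inclusion $D\subset Y$ gives a section of the \'etale morphism $Y\times_CD\to D$, so $D$ is open in $Y\times_CD$. Its complement is closed in $Y$, and we remove it by shrinking $Y$ once more.
\end{proof}

\subsection{Closed points at which the group splits}
The next lemma follows from a theorem of Poonen \cite[Theorem 1]{Poonen}; compare \cite[Proposition 6.1]{GPS}. We prove it by the classical argument which shows that a nonconstant integer polynomial has a root modulo infinitely many primes.

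\begin{lemma}\label{lem:split}
Let $Z\subset C_\kappa$ be a finite set of closed points. There exist a closed point $x\in C_\kappa\setminus Z$ and a Nisnevich neighborhood $(Y,y)$ of $x$ such that $G_Y$ is split.
\end{lemma}

\begin{proof}
Reductive groups split \'etale-locally \cite[XXII, 2.3]{SGA3}, so there is an affine scheme $Y$, \'etale over $C\setminus Z$, such that $G_Y$ is split and $Y_\kappa\neq\varnothing$. By the primitive element theorem, $Y_\kappa$ has an open subscheme of the form $\Spec\cO(W)[T]/(Q)$, where $W\subset C_\kappa\setminus Z$ is a nonempty affine open subscheme, $Q$ is monic of positive degree, and $Q(0)\in\cO(W)^\times$.

Fix a closed point $w\in W$. On the affine curve $C_\kappa\setminus\{w\}$, choose a nonzero regular function $h$ vanishing on the nonempty finite set $C_\kappa\setminus W$. Being nonconstant, $h$ has a pole at $w$. After replacing $h$ by a large power, the rational function $Q(h)/Q(0)$ takes the value $1$ on $C_\kappa\setminus W$. It has a pole at $w$, hence also a zero $x$, which must lie in $W\setminus\{w\}$. Then $T\mapsto h(x)$ defines a point $y\in Y_\kappa$ above $x$ with $\kappa(y)=\kappa(x)$.
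\end{proof}

\section{Torsors with trivial special fiber}\label{sec:trivial}

\begin{prop}\label{prop:trivial}
Suppose that $R$ is Noetherian. Let $E$ be a $G$-torsor over $C$, let $e\in E(C_\kappa)$, and let $Z\subset C_\kappa$ be a finite set of closed points. There exist a closed point $x\in C_\kappa\setminus Z$, an open subscheme $U\subset C$ with $U_\kappa=C_\kappa\setminus\{x\}$, and a section $a\in E(U)$ which agrees with $e$ on $U_\kappa$.
\end{prop}

\begin{proof}
\emph{Step 1: a family of torsors.}
Take $x$ and $(Y,y)$ as in Lemma~\ref{lem:split}. Set $V\coloneqq C_\kappa\setminus\{x\}$, and let $\fg$ be the vector bundle $\operatorname{Lie}(G_\kappa)$ on $C_\kappa$. The big cell of $G_Y$ is an open subscheme, isomorphic by multiplication to the product of a split maximal torus $\Gm^r$ and of the root groups, each a copy of $\mathbb G_a$ \cite[XXII, 4.1.2]{SGA3}. Writing the coordinates of the torus as $1+u_1,\dots,1+u_r$, we get an open immersion
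\[
\omega\colon\Omega\hookrightarrow G_Y,\qquad \Omega\coloneqq\{(1+u_1)\cdots(1+u_r)\neq0\}\subset\mathbb A^d_Y,\qquad\omega(0)=1.
\]
We use the differential of $\omega$ at $0$ to identify the pullback of $\fg$ to $Y_\kappa$ with $\cO_{Y_\kappa}^d$.

The space of principal parts of $\fg$ at $x$, modulo the principal parts of the elements of $\fg(V)$, is $H^1(C_\kappa,\fg)$, which has finite dimension over $\kappa$. Since $Y_\kappa\to C_\kappa$ is \'etale and $\kappa(y)=\kappa(x)$, principal parts at $x$ are the same as principal parts at $y$. Let $f\in\cO(Y)$ lift a sufficiently large power of a uniformizer of $Y_\kappa$ at $y$. We can then choose $w_1,\dots,w_n\in\cO(Y)^d$ such that
\begin{equation}\label{eq:span}
\text{the principal parts of the $v_i\coloneqq w_i/f$ at $y\in Y_\kappa$ span $H^1(C_\kappa,\fg)$.}
\end{equation}

Let $R'$ be the Henselization of $R[t_1,\dots,t_n]$ at the ideal $(\fm_R,t_1,\dots,t_n)$. The special fiber of $C_{R'}$ is again $C_\kappa$, and $(Y_{R'},y)$ is a Nisnevich neighborhood of $x$ in $C_{R'}$. Writing $w_{ij}$ for the coordinates of $w_i$, put
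\[
f'\coloneqq f\cdot\prod_{j=1}^r\Bigl(f+\sum_{i=1}^nt_iw_{ij}\Bigr)\in\cO(Y_{R'}).
\]
The restriction of $f'$ to $Y_\kappa$ is $f^{r+1}$. Lemma~\ref{lem:divisor}, applied over $R'$ to $f'$, gives an affine open neighborhood $Y'\subset Y_{R'}$ of $y$ and a closed subscheme $D\subset C_{R'}$. Where $f'$ is invertible, $\sum t_iv_i$ is a section of $\Omega$. We may therefore set
\[
g\coloneqq\omega(t_1v_1+\dots+t_nv_n)\in G(Y'_{f'})
\]
and form the $G$-torsor $P(g)$ over $C_{R'}$.

Let $W\coloneqq Y'_\kappa$. The point $y$ is the only zero of $f$ on $W$, and the only point of $W$ above $x$. Hence \eqref{eq:span} gives
\begin{equation}\label{eq:decomposition}
\fg(W\setminus\{y\})=\fg(V)+\fg(W)+\kappa v_1+\dots+\kappa v_n,
\end{equation}
where each term on the right is pulled back to $W\setminus\{y\}$.

\smallskip
\emph{Step 2: the scheme of isomorphisms.}
Being finitely presented, $P(g)$ descends to a $G$-torsor $P$ over $C_S$, where $S$ is an affine scheme \'etale over $\mathbb A^n_R$ with a $\kappa$-point $o$ above the origin, so that $\cO_{S,o}^h=R'$. The scheme $\uIsom_G(P,E_S)$ is affine and of finite type over $C_S$, hence quasi-projective over $S$. Since $C_S$ is flat and projective over the Noetherian scheme $S$, its functor of sections
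\[
T\longmapsto\Isom_G(P_T,E_T)
\]
is represented by an $S$-scheme $I$ locally of finite type. Indeed, it is a fiber of a map between Grothendieck's schemes of morphisms \cite[Theorem 5.23]{FGA}.

Let $B$ be either $R$ or an Artinian local $R$-algebra with residue field $\kappa$. As $B$ is Henselian, the $B$-points of $S$ lifting $o$ correspond to the local $R$-homomorphisms $R'\to B$, that is, to the tuples $\tau\in\fm_B^{\oplus n}$. We denote base change along such a homomorphism by the subscript $\tau$. By \eqref{eq:patching}, the $B$-points of $I$ whose image in $S$ lifts $o$ are the triples
\[
(\tau,a,b),\qquad \tau\in\fm_B^{\oplus n},\quad a\in E(C_B\setminus D_\tau),\quad b\in E(Y'_\tau),\quad a=b\,g_\tau.
\]
For $B=\kappa$ we have $\tau=0$ and $g_\tau=1$, so $p\coloneqq(0,e|_V,e|_W)$ is a $\kappa$-point of $I$.

\smallskip
\emph{Step 3: the scheme $I$ is smooth over $R$ at $p$.}
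Let $B$ be an Artinian local $R$-algebra with residue field $\kappa$, let $\epsilon\in\fm_B$ be a nonzero element with $\epsilon\fm_B=0$, and set $\overline B\coloneqq B/(\epsilon)$. By the infinitesimal criterion \cite[Tag 02HX]{Stacks}, it suffices to lift to $B$ every $\overline B$-point $(\overline\tau,\overline a,\overline b)$ of $I$ which reduces to $p$.

Choose a lift $\tau$ of $\overline\tau$. The schemes $C_B\setminus D_\tau$ and $Y'_\tau$ are the open subschemes $V_B\subset C_B$ and $W_B\subset Y_B$ with underlying spaces $V$ and $W$. They do not depend on $\tau$, and they are affine because $V$ and $W$ are. Since $E$ is smooth over $C$, we may lift $\overline a$ and $\overline b$ to $a\in E(V_B)$ and $b\in E(W_B)$.

For $X$ \'etale over $C_B$, the kernel of $G(X)\to G(X_{\overline B})$ is the additive group $\fg(X_\kappa)$; we write $1+\epsilon\xi$ for the element corresponding to $\xi$. The sections $a$ and $b\,g_\tau$ agree modulo $\epsilon$ on $W_B\setminus\{y\}$, so
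\[
a=b\,g_\tau\,(1+\epsilon\xi)\qquad\text{for some }\xi\in\fg(W\setminus\{y\}).
\]
By \eqref{eq:decomposition}, $\xi=\alpha+\beta+\sum c_iv_i$ with $\alpha\in\fg(V)$, $\beta\in\fg(W)$ and $c=(c_i)\in\kappa^n$. Now $\tau\equiv0$ and $g_\tau\equiv1$ modulo $\fm_B$, and $\epsilon\fm_B=0$. It follows that $g_\tau$ commutes with $1+\epsilon\beta$, and that $g_{\tau+\epsilon c}=g_\tau\,(1+\epsilon\sum c_iv_i)$. Therefore
\[
a\,(1-\epsilon\alpha)=b\,(1+\epsilon\beta)\,g_{\tau+\epsilon c},
\]
and $\bigl(\tau+\epsilon c,\ a(1-\epsilon\alpha),\ b(1+\epsilon\beta)\bigr)$ is the required lift.

\smallskip
\emph{Step 4: conclusion.}
By Hensel's lemma, $p$ lifts to an $R$-point $(\tau,a,b)$ of $I$. The open subscheme $U\coloneqq C\setminus D_\tau$ has special fiber $V$, and $a\in E(U)$ restricts to $e|_V$.
\end{proof}

\section{Lifting torsors from the special fiber}\label{sec:lift}

For a smooth affine group scheme $H$, the functors $\uHom(\Gm^r,H)$ of group homomorphisms are represented by smooth schemes over the base \cite[XI, 4.2]{SGA3}. Hensel's lemma therefore applies to cocharacters. We also need the classical Cartan decomposition.

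\begin{thm}[Cartan decomposition]\label{thm:cartan}
Let $O$ be a Henselian discrete valuation ring with uniformizer $\pi$ and fraction field $K$, and let $H$ be a reductive $O$-group. Every element of $H(K)$ has the form $h_1\lambda(\pi)h_2$, with $h_1,h_2\in H(O)$ and $\lambda\colon\mathbb G_{m,O}\to H$ a homomorphism.
\end{thm}

This goes back to Bruhat--Tits \cite[\S4]{BT}. A short proof is given by Alper--Halpern-Leistner--Heinloth \cite[Theorems 1.3 and 4.1]{AHH}. They allow any discrete valuation ring over which a maximal split torus of the special fiber of $H$ lifts, a condition which holds here by Hensel's lemma.

\begin{prop}\label{prop:lift}
Let $E_0$ be a Zariski-locally trivial $G_\kappa$-torsor over $C_\kappa$, let $V\subset C_\kappa$ be a nonempty open subscheme, and let $e\in E_0(V)$. There exist a $G$-torsor $P$ over $C$, an open subscheme $U\subset C$ with $U_\kappa=V$, a section $a_0\in P(U)$, and an isomorphism $P_\kappa\xrightarrow{\sim}E_0$ which sends $a_0|_V$ to $e$.
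\end{prop}

\begin{proof}
Let $x$ be one of the finitely many points of $C_\kappa\setminus V$. Set $A\coloneqq\cO^h_{C,x}$ and $O\coloneqq A/\fm_RA=\cO^h_{C_\kappa,x}$, and let $f_x\in A$ lift a uniformizer $\pi$ of $O$. Since $E_0$ is trivial near $x$, there is a section $e_x\in E_0(O)$. By Theorem~\ref{thm:cartan},
\[
e=e_x\,h_1\lambda(\pi)h_2\qquad\text{in }E_0(O[1/\pi]),
\]
for some $h_1,h_2\in G(O)$ and some cocharacter $\lambda$ of $G_O$. By Hensel's lemma, these lift to $\tilde h_1,\tilde h_2\in G(A)$ and to a cocharacter $\tilde\lambda$ of $G_A$. Put
\[
g_x\coloneqq\tilde h_1\,\tilde\lambda(f_x)\,\tilde h_2\in G(A[1/f_x]).
\]

The ring $A$ is the filtered colimit of the coordinate rings of the Nisnevich neighborhoods of $x$. Hence there is such a neighborhood $Y_x$ for which $f_x$ is defined on $Y_x$, the element $g_x$ is defined on $Y_x^\circ\coloneqq(Y_x)_{f_x}$, the section $e_x$ is defined on $(Y_x)_\kappa$, and $e=e_xg_x$ holds on $(Y_x^\circ)_\kappa$. After shrinking $Y_x$, Lemma~\ref{lem:divisor} applied to $f_x$ gives a closed subscheme $D_x\subset C$. The $D_x$ are pairwise disjoint, because their special fibers are. Shrinking further, we may assume that the image of $Y_x$ does not meet $D_{x'}$ for $x'\neq x$.

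We can now apply \S\ref{subsec:patching} to $D\coloneqq\coprod D_x$, $Y\coloneqq\coprod Y_x$ and $g\coloneqq(g_x)$. We obtain a torsor $P\coloneqq P(g)$ with a section $a_0$ over $U\coloneqq C\setminus D$. By \eqref{eq:patching} over $C_\kappa$, the pair $(e,(e_x))$ defines the required isomorphism $P_\kappa\to E_0$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:lifting}}\label{sec:proofs}

If $P$ and $E$ are $G$-torsors over $C$, then $\uAut_G(P)$ is \'etale-locally isomorphic to $G$, so it is a reductive $C$-group, and $\uIsom_G(P,E)$ is a torsor under it.

\begin{proof}[Proof of Theorem~\ref{thm:lifting}]
The ring $R$ is the filtered colimit of the Henselizations $R_i$ of its finitely generated subrings at the primes below $\fm_R$, and $\kappa$ is the colimit of their residue fields $\kappa_i$. For large $i$, the data $C$, $G$, $E$ descend to $R_i$, while $V$, $Z$, $e$ and a finite trivializing open cover for $E_\kappa$ descend to $\kappa_i$. The conclusion is stable under base change from $R_i$ to $R$, so we may assume that $R$ is Noetherian.

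Proposition~\ref{prop:lift} gives a $G$-torsor $P$ over $C$, an open subscheme $U_1\subset C$ with special fiber $V$, a section $a_0\in P(U_1)$, and an isomorphism $\varphi_0\colon P_\kappa\to E_\kappa$ with $\varphi_0(a_0|_V)=e$. Apply Proposition~\ref{prop:trivial} to the $\uAut_G(P)$-torsor $\uIsom_G(P,E)$ and to its section $\varphi_0$ over $C_\kappa$. We obtain an open subscheme $U_2\subset C$ containing $Z$ and an isomorphism $\varphi\colon P|_{U_2}\to E|_{U_2}$ which agrees with $\varphi_0$ on $(U_2)_\kappa$. Then $U\coloneqq U_1\cap U_2$ and $s\coloneqq\varphi(a_0|_U)$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The $\uAut_G(E_1)$-torsor $E\coloneqq\uIsom_G(E_1,E_2)$ is Zariski-locally trivial over $C_\kappa$. By Theorem~\ref{thm:lifting}, every closed point of $C_\kappa$ has an open neighborhood in $C$ over which $E$ has a section, that is, over which $E_1\cong E_2$. These neighborhoods cover $C$, since the complement of their union is closed and contains no closed point of $C_\kappa$.
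\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local-global}]
The deduction is the standard one; compare \cite[\S4]{CTPS} and \cite[Corollary 7.8]{GPS}. The given torsor spreads out over a dense open subscheme of $C\setminus C_\kappa$. At each of the finitely many codimension-one points $v$ outside this open subscheme, we extend it over $\cO_{C,v}$ by gluing it to the trivial torsor over $\widehat\cO_{C,v}$ \cite[\S6.2, Proposition D.4]{BLR}. This gives a torsor over the complement of finitely many closed points of $C$. On a regular scheme of dimension two, torsors under reductive groups extend across such points \cite[Th\'eor\`eme 6.13]{CTS}, so we obtain a $G$-torsor $E$ over $C$.

By construction $E_\kappa$ is generically trivial. A generically trivial torsor under a reductive group over a discrete valuation ring is trivial \cite{Nisnevich,Guo}, so $E_\kappa$ is Zariski-locally trivial. By Theorem~\ref{thm:main} so is $E$, and in particular $E_F$ is trivial.
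\end{proof}

\end{document}
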